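\documentclass[final,5p,times]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{frontmatter}

\title{An exact criterion for the simultaneous description of QCD matter\\ in heavy ion collisions and neutron stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A necessary and sufficient condition is derived for heavy ion matter and neutron star matter to follow from one stable, causal and isospin invariant equation of state. It needs no model of the symmetry energy or of the stellar composition, and it allows for finite temperature, strangeness and first-order transitions. A monotone iteration either rules out a common equation of state or constructs one, together with the lowest possible charge fraction in the star. Earlier work established a simultaneous description within particular models. The criterion determines all stellar equations of state that are compatible with a given heavy ion input. It turns published flow constraints into optimal upper limits on the stellar pressure of 116, 260 and 453~MeV/fm$^3$ at two, three and four times saturation density. It also shows that neutron stars cannot, on these principles, exclude a hot critical endpoint below the density and chemical potential of saturated nuclear matter.
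\end{abstract}

\end{frontmatter}

The equation of state (EoS) of Quantum Chromodynamics (QCD) can be computed on the lattice when the net baryon density is small, and in perturbation theory when it is very large. At a few times the saturation density $n_0=0.16$~fm$^{-3}$ neither method applies, and most of our knowledge comes from heavy ion collisions (HIC) and neutron stars. The two do not contain the same matter. A fireball is hot, almost isospin symmetric and free of net strangeness. A star is cold and neutron rich, and it may hold hyperons or quarks.

Steinheimer et al.~\cite{Steinheimer:2025} showed that one parametrization of the Chiral Mean Field (CMF) model accounts both for neutron star masses and radii and, through the UrQMD transport model, for HADES data. This work has since been extended to asymmetric collision systems~\cite{Steinheimer:2026} and to other phase structures~\cite{Gonzalez:2026}. Other studies connect the two regimes with a parametrized symmetry energy~\cite{Huth:2022,Tsang:2024,Yao:2024}. In each case an assumed isospin dependence makes the connection. Observations can hardly test this assumption, because the stellar EoS does not fix the composition~\cite{Mondal:2022}.

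Bounds that need no model follow from stability and causality. They were derived for cold stellar matter by Komoltsev and Kurkela~\cite{Komoltsev:2022} and extended to adiabats in~\cite{Gorda:2026}. The work closest to ours is by Mroczek~\cite{Mroczek:2026}, who obtained an inequality between any two states, also with several conserved charges, and showed that it is optimal for a single reference state. It is applied there as a necessary condition on states of known composition. Stable and causal extensions of the stellar EoS to finite temperature were constructed numerically in~\cite{Altiparmak:2026}, with one chemical potential.

In this paper we determine exactly when a simultaneous description exists. We first show that the inequalities of~\cite{Mroczek:2026} are also sufficient for a whole family of states. We then eliminate the unobserved composition of the star, which is the main step. Finally we work out what heavy ion results imply for stars, and what stars imply for the critical endpoint (CEP). All results are analytic, and the numbers are evaluations of the formulas given.

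\section{The general model and the EoS}

We collect the intensive variables and their densities in
\begin{equation}
m=(T,\mu,\mu_I,\lambda),\qquad x=(s,n,n_I,n_s).
\end{equation}
Here $s$ is the entropy density, $n$ the baryon density, $n_I=n_d-n_u$ the isospin excess and $n_s$ the net density of strange quarks. The electric charge density is $(n-n_I-n_s)/2$. The energy density $\eps(x)=\sup_m[x\cdot m-P(m)]$ is the Legendre transform of the pressure. A \emph{state} is a triple $(m,x,P(m))$ in which $x$ is a subgradient of $P$ at $m$, so that mixed phases are included. Its enthalpy density is $w=x\cdot m=\eps+P$. We call a state \emph{cold} if $T=s=0$, and \emph{symmetric} if $\mu_I=n_I=n_s=0$ and $n\ge0$.

An EoS is \emph{admissible} if it has three properties. First, it is stable: $P$, continued evenly to $T<0$, is finite, convex and non-negative. Second, it is isospin invariant: $P$ is even in $\mu_I$. Third, it is causal: every state obeys
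\begin{equation}
\eps(zx)\le\eps(x)+\tfrac12(z^2-1)\,w\qquad\text{for all } z\ge0 .
\label{eq:causal}
\end{equation}
This is the integrated form of $c_s^2\le1$ for adiabatic compression at frozen composition. Along such a compression $d\eps/d(z^2)=w/(2z^2)$ and $z\,dw/dz=(1+c_s^2)w$, so $c_s^2\le1$ says that $\eps$ is concave in $z^2$. Using the reflections of $T$ and $\mu_I$, we always list states with $T,s,\mu_I,n_I\ge0$.

By the definition of $\eps$, eq.~\eqref{eq:causal} is equivalent to
\begin{equation}
P(m')\ge P(m)+z\,x\cdot m'-\tfrac12(1+z^2)\,x\cdot m
\label{eq:linear}
\end{equation}
for all $m'$ and $z\ge0$. For a state $a$ with $w_a>0$, maximizing over $z$ gives the bound of~\cite{Mroczek:2026},
\begin{equation}
P(m')\ge\ell_a(m')\equiv P_a+\frac{(x_a\cdot m')_+^2-w_a^2}{2w_a},
\label{eq:ell}
\end{equation}
where $t_+=\max(t,0)$. We need its converse.

\medskip\noindent
\textbf{(I)} \emph{Take a bounded family of triples $(m_a,x_a,P_a)$, with $T,s,\mu_I,n_I,P\ge0$ and with $w_a$ bounded below by a positive number. They are states of one admissible EoS if and only if}
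\begin{equation}
\ell_a(m_b)\le P_b\qquad\text{for all } a,b .
\label{eq:pair}
\end{equation}

Necessity is eq.~\eqref{eq:ell}. For sufficiency we pass to the closure of the family, which is compact and still obeys eq.~\eqref{eq:pair}. We set
\begin{equation}
P(m)=\max\Big\{0,\ \max_{a,R}\ell_a(Rm)\Big\},
\label{eq:glue}
\end{equation}
where $R$ runs over the four sign choices for $T$ and $\mu_I$. This is the causal analogue of interpolating convex data by their tangent planes~\cite{Rockafellar:1970,Taylor:2017}. The function $P$ is finite, convex, non-negative and even in $T$ and $\mu_I$. A reflection can only lower $x_a\cdot m_b$, so no branch exceeds $P_b$ at $m_b$. The branch $\ell_b$ has value $P_b$ and gradient $x_b$ there. Each triple is therefore a state of $P$.

It remains to check causality. For a branch $\ell_a$, put $t=(x_a\cdot m)_+$ and $t'=(x_a\cdot m')_+$. Its gradient at $m$ is $t\,x_a/w_a$, and the left side of eq.~\eqref{eq:linear} exceeds the right side by at least $(t'-zt)^2/(2w_a)\ge0$. The reflected branches and the zero branch obey eq.~\eqref{eq:linear} as well. Wherever $P$ is differentiable, it shares its value and gradient with a branch that it dominates everywhere, so eq.~\eqref{eq:linear} holds there. Any other subgradient is a convex combination of limits of such gradients (Theorem~25.6 of~\cite{Rockafellar:1970}). Since eq.~\eqref{eq:linear} is continuous in $(m,x)$ and affine in $x$, it holds for all states. This proves (I).

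We call two states \emph{compatible} if eq.~\eqref{eq:pair} holds for them in both orders.

\section{Neutron star matter}

Stellar matter also contains electrons, taken to be massless, and muons. At their common chemical potential $y$, the lepton density, pressure and energy density are
\begin{align}
q(y)&=\frac{y^3+(y^2-m_\mu^2)_+^{3/2}}{3\pi^2},\nonumber\\
L(y)&=\int_0^y q(t)\,dt,\qquad \eps_L(y)=yq-L .
\end{align}
The function $q$ is increasing and convex, and $y\,dq/dy\ge3q$.

The stellar EoS is a set $\cS$ of points $(n,\nu,P^\beta)$, where $\nu$ is the baryon chemical potential and $P^\beta$ the total pressure. The total energy density is $\eps^\beta=\nu n-P^\beta$. By $\beta$-equilibrium and charge neutrality, the strongly interacting part of such a point is the state
\begin{align}
m&=(0,\ \nu-y/2,\ y/2,\ y/2), & p&=P^\beta-L(y),\nonumber\\
x&=(0,\ n,\ n-2q-n_s,\ n_s), & w&=\nu n-yq ,
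\label{eq:star}
\end{align}
with pressure $p$. Neither $y$ nor $n_s$ is observed. We assume only that there are no positrons, no excess of strange antiquarks and no excess of up over down quarks,
\begin{equation}
y\ge0,\qquad 0\le n_s\le n-2q(y).
\label{eq:range}
\end{equation}
We take $\cS$ to be bounded, with $n$ bounded away from zero and $q(\nu)\ge n/2$. The last condition holds with a wide margin in any star. It gives $y\le\nu$ and $w\ge\nu n/2$.

The laboratory input is a family $\cH$ of mutually compatible states as in (I). It may consist of a few measured points, or of the hot and cold states of a model over the range probed in collisions. Asymmetric states and lattice results can be included. A \emph{simultaneous description} is an admissible EoS that contains $\cH$ and, for each point of $\cS$, a state of the form \eqref{eq:star}, \eqref{eq:range}. If $\cS$ covers the core, such an EoS reproduces the mass-radius curve exactly, for a given crust.

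For $a\in\cS$, let $K_a$ be the set of those $y$ for which $p\ge0$ and for which some $n_s$ in the range \eqref{eq:range} makes the state \eqref{eq:star} compatible with all of $\cH$. This set is compact, and it is computed for each stellar point separately. Our main result is the following.

\medskip\noindent
\textbf{(II)} \emph{A simultaneous description exists if and only if there are numbers $y_a\in K_a$ such that, for all $a,b\in\cS$,}
\begin{equation}
p_b-p_a\ \ge\ \frac{\big[\nu_bn_a-y_b\,q(y_a)\big]^2-w_a^2}{2w_a}.
\label{eq:crit}
\end{equation}
\emph{If a solution exists, there is one, $y^{\min}$, that is smallest at all points at once. The iteration \eqref{eq:iter} below converges to $y^{\min}$ if a solution exists, and otherwise stops after finitely many steps.}
\medskip

Thus $q(y^{\min}_a)/n_a$ is the exact lower limit on the charge fraction of the star. An EoS that attains it is given by eq.~\eqref{eq:glue}.

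To prove the first part, apply (I) to $\cH$ together with the states \eqref{eq:star}. For two stellar states one finds $x_a\cdot m_b=\nu_bn_a-y_bq(y_a)$. This is positive and does not contain the strangeness, so their inequality is eq.~\eqref{eq:crit}. The strangeness of each point therefore enters only its own inequalities with $\cH$, and these can be met precisely when $y_a\in K_a$.

For the second part we show that the solutions of eq.~\eqref{eq:crit} are closed under the componentwise minimum. Write $u=y_a$ and $v=y_b$. In the form \eqref{eq:linear}, the condition says that for every $z\ge0$ the function
\begin{equation}
\Phi_z(u,v)=L(v)-L(u)+\big[\tfrac12(1+z^2)u-zv\big]\,q(u)
\end{equation}
is at most $P_b^\beta-P_a^\beta-z\nu_bn_a+\frac12(1+z^2)\nu_an_a$. This bound does not depend on $u$ or $v$. The derivatives are
\begin{align}
\partial_v\Phi_z&=q(v)-zq(u),\\
\partial_u\Phi_z&=\tfrac12(z^2-1)q(u)+\big[\tfrac12(1+z^2)u-zv\big]q'(u).
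\end{align}
If $q(v)\ge zq(u)$, this remains true when $v$ is raised, and $\Phi_z$ does not decrease along that half-line. If $q(v)<zq(u)$, convexity of $q$ gives $(v-u)q'(u)\le(z-1)q(u)$, and hence
\begin{equation}
\partial_u\Phi_z\ge\tfrac12(z-1)^2\big[uq'(u)-q(u)\big]\ge0 .
\end{equation}
This case persists when $u$ is raised. From any point, then, $\Phi_z$ is non-decreasing along at least one of the two upward half-lines. For $u_1\le u_2$ and $v_1\le v_2$ it follows that
\begin{equation}
\Phi_z(u_1,v_1)\le\max\{\Phi_z(u_1,v_2),\,\Phi_z(u_2,v_1)\},
\end{equation}
which is the required closure.

Let $C_{ab}\subset K_a\times K_b$ be the set of pairs that obey eq.~\eqref{eq:crit} in both orders. It is compact and closed under minima. So is its part above any given point, and that part has a least element unless it is empty. Constraints of this kind can be solved by propagating bounds, as is known for finite domains~\cite{Jeavons:1995}. Start from $y^{(0)}=0$. Let $(u^{(k)}_{ab},v^{(k)}_{ab})$ be the least element of $C_{ab}$ with $u\ge y_a^{(k)}$ and $v\ge y_b^{(k)}$. Stop if there is none for some pair, and otherwise set
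\begin{equation}
y_a^{(k+1)}=\sup_{b\in\cS}\,u^{(k)}_{ab}.
\label{eq:iter}
\end{equation}
By induction every solution lies above $y^{(k)}$, so stopping proves that there is no solution. If the iteration never stops, the $y^{(k)}_a$ increase and are bounded by eq.~\eqref{eq:range}, so they converge. Since $v^{(k)}_{ab}=u^{(k)}_{ba}$, each least element lies between the iterates $k$ and $k+1$ and has the same limit. As $C_{ab}$ is closed, the limit is a solution, and it is the smallest one. This proves (II).

\section{Results from HIC}

We begin with one cold symmetric state $c$ and one stellar point at the same density $n$. Let $W=n\mu_c$ be the enthalpy density of $c$, and define
\begin{equation}
h=\eps^\beta-\eps_L-\eps_c,\quad d=p-P_c,\quad G=y\,(n/2-q).
\end{equation}
For the stellar state $a$ we have $w=W+h+d$, $x_c\cdot m_a=w-G$ and $x_a\cdot m_c=W+\lambda_cn_s$. If $\lambda_cn_s=0$, the two inequalities \eqref{eq:pair} read $w^2-2dw\ge W^2$ and $(w-G)^2\le W^2+2Wd$, that is
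\begin{equation}
\sqrt{W^2+d^2}\ \le\ W+h\ \le\ G-d+\sqrt{W^2+2Wd}.
\label{eq:lens}
\end{equation}
By (I) this is the exact allowed region for the differences in energy and pressure. It takes the place of the symmetry energy expansion. The right inequality holds for any strangeness content.

Eq.~\eqref{eq:lens} implies $0\le h\le G$, and therefore
\begin{equation}
\eps_L(y)\le\eps^\beta-\eps_c\le\tfrac12yn-L(y)\le n\,\Delta(n).
\label{eq:window}
\end{equation}
Here $n\Delta$ is the value of $\eps_L$ at $q=n/2$, see table~\ref{tab:1}. The outer limits, $0\le\eps^\beta-\eps_c\le n\Delta$, are the elementary variational ones.

These outer limits do not suffice, even when both curves are stable and causal. Consider non-strange matter in which both pressures are constant between $2n_0$ and $3n_0$, with $P^\beta-P_c=76.8$~MeV/fm$^3$. Let $(\eps^\beta-\eps_c)/n$ rise accordingly from 20 to 100~MeV. A positive quadratic symmetry energy reproduces this pair, because it covers the whole range from $0$ to $\Delta$ as its coefficient grows. However, adding the two orders of eq.~\eqref{eq:linear} at $z=1$ gives
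\begin{equation}
(n_a-n_b)(\nu_a-\nu_b)\ge\big[q(y_a)-q(y_b)\big](y_a-y_b).
\end{equation}
Since $\nu$ is constant, so is $y$. Eq.~\eqref{eq:window} requires $y\ge200$~MeV at $3n_0$, and thus $\eps_L>8.8$~MeV/fm$^3$. At $2n_0$ it requires $\eps_L\le6.4$~MeV/fm$^3$. No common EoS exists. The criterion is therefore strictly stronger than a test of each curve separately, such as the one used in~\cite{Yao:2024}.

In the other direction, the criterion extends a single successful model to an explicit family. Let $\cH$ consist of symmetric states at any temperatures, including the cold curve $\eps_c(n)$ on the density interval of interest.

\medskip\noindent
\textbf{(III)} \emph{Fix $0<Y<1/2$ and define $y(n)$ by $q=Yn$. Let $h(n)$ be a differentiable function and put $d=nh'-h$. Suppose that $\eps_c+h$ has $0\le c_s^2\le1$, that $|d|\le h$, and that for each $n$ there is a cold state $c'\in\cH$ with}
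\begin{equation}
P_{c'}\le P_c+d,\qquad n\mu_{c'}\ge W+h+d-G .
\label{eq:suff}
\end{equation}
\emph{Then $\cH$ and the stellar EoS $\eps^\beta=\eps_c+h+\eps_L$ have a simultaneous description.}
\medskip

To see this, take $n_s=0$. Then $x_a\cdot m_b=n_aw_b/n_b$, so eq.~\eqref{eq:crit} is eq.~\eqref{eq:ell} for the one-component EoS $\eps_c+h$, and it holds by the first assumption. Next let $b\in\cH$, and write $\ell_a(m)=\frac12(p_a-\eps_a)+(x_a\cdot m)^2_+/(2w_a)$. We have $x_a\cdot m_b=x_c\cdot m_b$, while $|d|\le h$ gives $p_a-\eps_a\le P_c-\eps_c$ and $w_a\ge W$. Hence $\ell_a(m_b)\le\ell_c(m_b)\le P_b$. Finally, eq.~\eqref{eq:suff} says that $\nu-y/2\le\mu_{c'}$ and $p_a\ge P_{c'}\ge0$. Hence $\ell_b(m_a)\le\ell_b(m_{c'})\le p_a$, and (II) applies.

The choice $c'=c$ already admits all $h$ with $0\le d\le h$ and $h+d\le G$, provided the sound speed condition holds. For $Y=0.1$ one has $G/n=68$, $76$ and $83$~MeV at $2n_0$, $3n_0$ and $4n_0$. The UrQMD calculation of~\cite{Steinheimer:2025} takes its potentials from symmetric matter only~\cite{Steinheimer:2024}. If its symmetric CMF states are mutually compatible, as they must be in an admissible model, then the matter used for the HADES comparison can be joined unchanged to every stellar EoS in this family.

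We now turn from a model to the flow constraints themselves. Let $o$ be saturated nuclear matter, taken to be the ground state, with $m_o=(0,\mu_0,0,0)$, $\mu_0=923$~MeV, density $n_0$ and pressure $P_0=0$. The one standard deviation upper limits of~\cite{Danielewicz:2002} on the pressure of cold symmetric matter, as quoted in~\cite{Tsang:2024}, are $P_1=13.1$~MeV/fm$^3$ at $n_1=2n_0$ and $P_2=156$~MeV/fm$^3$ at $n_2=4n_0$. They mean that there are cold symmetric states of pressure $P_k$ and density at least $n_k$. Define a continuous function $M$ by $M(0)=\mu_0$ and
\begin{equation}
M(p)^2=M(P_k)^2+\frac{2M(P_k)}{n_k}\,(p-P_k)
\end{equation}
for $P_k\le p\le P_{k+1}$, with $P_3=\infty$. This gives $M(P_1)=1001.5$~MeV and $M(P_2)=1377.5$~MeV.

\medskip\noindent
\textbf{(IV)} \emph{With this input, the largest possible stellar pressure at density $n$ is the maximum of $p+L(y)$ over $p\ge0$ and $0\le q(y)\le n/2$, subject to}
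\begin{equation}
H(p)\equiv p+\sqrt{p^2+n^2\mu_0^2}-nM(p)\le G(y).
\label{eq:flow}
\end{equation}

For the proof, apply eq.~\eqref{eq:ell} to the three symmetric states in turn. By induction in $k$, every cold state of pressure $p$ has $\mu\le M(p)$. A stellar state thus has $w\le nM(p)+G$. On the other hand, $\ell_a(m_o)\le0$ is equivalent to $w\ge p+(p^2+n^2\mu_0^2)^{1/2}$. Together these give eq.~\eqref{eq:flow}, whatever the strangeness.

Conversely, let $(p,y)$ obey eq.~\eqref{eq:flow} with $q<n/2$. Points with $q=n/2$ are limits of such points, since $G$ vanishes there. Set $\nu=M(p)+y/2$ and $n_s=n-2q$. Give the symmetric states the densities $n_k$ and the potentials $\mu_k=M(P_k)$ and $\lambda_k=-n(\mu_k-\mu_0)/n_s$. Then $x_a\cdot m_k=n\mu_0$, so that $\ell_a(m_k)=\ell_a(m_o)\le0\le P_k$. Because $n_k/\mu_k$ increases with $k$, the inverse function of $M$ is $\max_k\ell_k$. This gives all the remaining inequalities, and (I) supplies the EoS.

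The maximum is easy to locate. The function $M$ is concave, so $H$ is convex. Suppose that $H(p_*)=G(y_*)$ and $G'(y_*)+\alpha q(y_*)=0$, where $\alpha=H'(p_*)$ lies between 0 and 2. Every allowed point then satisfies
\begin{equation}
p+L(y)\le p_*+\big[G(y)+\alpha L(y)-G(y_*)\big]/\alpha .
\end{equation}
The right side is concave in $y$, because $(G+\alpha L)''=-(2-\alpha)q'-yq''$, and it is stationary at $y_*$. So $(p_*,y_*)$ is the global maximum. The solutions are listed in table~\ref{tab:1}. They have $\alpha=0.58$, $0.83$ and $0.83$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n/n_0$ & $\Delta$ & $y_*$ & $p_*$ & $P^\beta_{\max}$ & $P^\beta_{\rm th}$\\
\hline
2 & 105 & 181.5 & 114.4 & 116 & 202\\
3 & 119 & 210.2 & 257.2 & 260 & 367\\
4 & 130 & 230.3 & 448.0 & 453 & 499\\
\hline
\end{tabular}
\caption{The largest excess energy per baryon $\Delta$ of stellar over symmetric matter, and the largest stellar pressure $P^\beta_{\max}=p_*+L(y_*)$ allowed by flow. The last column is the theoretical limit described in the text. $\Delta$ and $y_*$ are in MeV, pressures in MeV/fm$^3$.}
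\label{tab:1}
\end{table}

For comparison, the last column shows the limit obtained with the method of~\cite{Komoltsev:2022}. We use the chiral effective theory point $(\nu,n,P^\beta)=(978,\,0.176,\,3.54)$ and the perturbative point $(2600,\,6.47,\,3823)$, in MeV and fm units. At $2n_0$ this limit lies on the $c_s=1$ continuation of the first point. At the other two densities it is fixed by $\ell_a(m_{\rm low})=P_{\rm low}$ and $\ell_{\rm high}(m_a)=P^\beta$, applied to the one-component stellar EoS. The flow limit is lower at all three densities, although it uses no information on asymmetric matter.

Our last application concerns the hot and more dilute matter in which the CEP is sought.

\medskip\noindent
\textbf{(V)} \emph{Let $b$ be a symmetric state of any temperature that is compatible with $o$ and has}
\begin{equation}
\mu_b\le\mu_0,\qquad\lambda_b\le0,\qquad n_b^2/w_b\le n_0/\mu_0 .
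\label{eq:shield}
\end{equation}
\emph{Then $b$ is compatible with every cold state $a$ that has $n,n_s\ge0$ and is compatible with $o$.}
\medskip

Indeed, $x_a\cdot m_b\le n_a\mu_0$ gives $\ell_a(m_b)\le\ell_a(m_o)\le0\le P_b$. In the other order,
\begin{equation}
\ell_b(m_a)=\ell_b(m_o)+\frac{n_b^2}{2w_b}\big[(\mu_a)_+^2-\mu_0^2\big].
\end{equation}
The first term is not positive. The sum is therefore at most $0$ for $\mu_a\le\mu_0$, and at most $\ell_o(m_a)$ otherwise. In both cases it does not exceed $P_a$.

The sign $\lambda_b\le0$ is the usual one for strangeness neutral matter, in which hyperons must be suppressed. The last condition in eq.~\eqref{eq:shield} holds for all $n_b\le n_0$, since $\ell_b(m_o)\le0$ implies $w_b\ge n_b\mu_0$. At an enthalpy per baryon of 1.5~GeV it holds up to $1.6\,n_0$.

\section{Discussion}

We have obtained a complete criterion for heavy ion matter and neutron star matter to share an admissible EoS. When it is met, a common EoS and the smallest possible charge fraction follow constructively. When it fails, no choice of symmetry energy, hyperon interaction or quark phase can restore agreement. It can be applied to each pair of samples from a heavy ion and an astrophysical inference, without a prior for the isovector sector.

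The result also bears on the phase diagram. The best fit of~\cite{Steinheimer:2025} has its CEP at $T=16$~MeV, which was traced there to the repulsion that neutron stars require. Functional methods instead find it at $T\approx110$~MeV and $\mu\approx635$~MeV~\cite{Fu:2020}. By (I) and (V), any family of mutually compatible states in the region \eqref{eq:shield} that is compatible with saturation can be joined to any simultaneous description of cold matter that includes saturation. Stellar observations of any precision therefore cannot exclude a CEP in this region without further assumptions. The recent CMF parametrization with a CEP near $0.75\,n_0$~\cite{Gonzalez:2026} illustrates this general fact.

These statements have limits. We have neglected isospin breaking as well as Coulomb and surface energies. First-order transitions thus follow the Gibbs construction~\cite{Glendenning:1992}, and neither the crust nor a sharp interface stabilized by surface tension is covered. Optimality refers to the three stated properties and to the stated input. The EoS \eqref{eq:glue} is an extremal thermodynamic potential and does not come with a microscopic model. We have made no transport calculation and no new fit to data. The values of $P^\beta_{\max}$ inherit the model dependence of the flow analysis, which is being reassessed above $3n_0$~\cite{Tsang:2024}, and they are weaker than the credible intervals from Bayesian studies that include astrophysical data.

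Since the bounds are attained, narrower ones require more input or more assumptions. Measurements on neutron rich matter above saturation density would be the most direct input, and they can be added to $\cH$ without any change to the criterion.

\end{document}
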